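\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\jD}{\langle\partial_x\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The 1D quadratic KG soliton without symmetry]{Asymptotic stability to all orders for the 1D quadratic Klein-Gordon soliton without symmetry}
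\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite energy solutions of the one-dimensional quadratic Klein-Gordon equation that stay $\delta$-close to the translates of the unstable soliton. No symmetry or spatial decay is assumed, so both the internal mode and the threshold resonance can be excited. We prove that the soliton has an asymptotic velocity, and that the distance to the soliton with that velocity, in a local energy norm, is eventually $O(\delta^N)$ for every $N$. The proof combines a convexity form of the virial identity, an induction on frequency, and an explicit Fermi Golden Rule for the resonance. We do not prove that the distance always tends to zero, but for a soliton at rest we characterize when it does.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

This paper concerns real solutions $\bm\phi=(\phi,\pt\phi)\in C([0,\infty);H^1\times L^2)$ of
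\begin{equation}\label{KG}
(\Box+1)\phi=\phi^2,\qquad \Box=\pt^2-\px^2,\qquad x\in\R .
\end{equation}
They conserve the energy $E=\int e\,dx$, where
\[
e=\tfrac12(\phi_t^2+\phi_x^2)+W(\phi),\qquad W(\phi)=\tfrac12\phi^2-\tfrac13\phi^3 .
\]
The static solution $Q(x)=\frac32\sech^2(\frac x2)$ generates the solitons $Q_v(x-vt-x_0)$, where $Q_v(x)=Q(x/\sqrt{1-v^2})$. We write $\bm Q_v=(Q_v,-vQ_v')$.

The linearized operator $L=-\px^2+1-2Q$ has essential spectrum $[1,\infty)$ and three normalized eigenfunctions. These are the unstable mode $Y_0$, the translational mode $Y_1\propto Q'$, and the internal mode $Y_2$, with eigenvalues $-\frac54$, $0$, and $\mu^2=\frac34$. There is also an odd threshold resonance, $5\tanh^3(\frac x2)-3\tanh(\frac x2)$.

Because of $Y_0$, asymptotic stability can only be conditional. We assume throughout that
\begin{equation}\label{hyp}
\inf_{x_0\in\R}\|\bm\phi(t,\cdot+x_0)-\bm Q_0\|_{H^1\times L^2}\le\delta\qquad\text{for all }t\ge0 .
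\end{equation}
For small $\delta$, the implicit function theorem gives a unique center $y\in C^2$ with
\begin{equation}\label{mod}
\int\phi(t,x+y(t))Q'(x)\,dx=0,\qquad
\|\bm\phi(t,\cdot+y(t))-\bm Q_0\|_{H^1\times L^2}+|\dot y|+|\ddot y|\lesssim\delta .
\end{equation}
Li and L\"uhrmann \cite[Theorem 1.1]{LL} proved that an \emph{even} solution that stays close to $\bm Q_0$ converges to it in $H^1(I)\times L^2(I)$ for each bounded interval $I$. Evenness removes both the motion of the soliton and the resonance. Our main result makes no symmetry assumption.

\begin{theorem}\label{main}
There is $\delta_0>0$ such that the following holds for every solution of \eqref{KG} that satisfies \eqref{hyp} with $\delta\le\delta_0$. The limit $v_\infty=\lim_{t\to\infty}y(t)/t$ exists, and for every $N\ge1$ and every bounded interval $I$,
\begin{equation}\label{concl}
\limsup_{t\to\infty}\|\bm\phi(t,\cdot+y(t))-\bm Q_{v_\infty}\|_{H^1(I)\times L^2(I)}\le C_{N,I}\,\delta^N .
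\end{equation}
The constant $C_{N,I}$ does not depend on $\phi$ or $\delta$.
\end{theorem}

The estimate \eqref{concl} depends on the nonlinearity. Its analogue for the sine-Gordon kink is false for $N>2$, because a wobbling kink at distance $\delta$ oscillates forever with amplitude comparable to $\delta^2$; see \cite{AMP}.

One expects the left side of \eqref{concl} to be zero. \emph{We do not prove this in general.} It would exclude every small time-periodic perturbation of $Q$. Heuristically, two distant small breathers could trap each other's radiation, and the amplitude at a soliton between them would be exponentially small. To our knowledge such multi-bump states have not been excluded even without the soliton; compare \cite{GGSZ,KM}. We do obtain an exact criterion for convergence to the soliton at rest.

\begin{theorem}\label{exact}
In the setting of Theorem~\ref{main}, the following are equivalent.
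\begin{enumerate}
\item $\bm\phi(t,\cdot+y(t))\to\bm Q_0$ in $H^1(I)\times L^2(I)$ for every bounded interval $I$.
\item $\dot y(t)\to0$, and $\phi(t,y(t)+x)-\phi(t,y(t)-x)\to0$ in $L^2(-c,c)$ for some $c>0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{exact} contains the theorem of \cite{LL}, and its proof uses the estimates of that paper. Theorem~\ref{main} uses only the explicit identities from \cite{LL} recalled below.

\subsection{Previous works}

The virial approach to stability in the energy space goes back to Kowalczyk-Martel-Mu\~noz \cite{KMM17}. For even perturbations of the soliton with nonlinearity $|\phi|^{p-1}\phi$, the range $p>3$ is treated in \cite{KMM19}, the case $p=2$ in \cite{LL}, and $\frac53<p\le2$ in \cite{CMMS}. The damping rate of the internal mode of \eqref{KG} is studied for even data in \cite{BR}. Without symmetry, kinks are treated in \cite{KMMV}, and in the presence of an internal mode by Chen-Li-Yang \cite{CLY}, who also report independent work of Kowalczyk and Martel. In each of these cited papers, threshold resonances are absent or are removed by parity.

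When a resonance is active, the closest result in the energy space is due to Palacios-Pusateri \cite{PP}. For the cubic equation and even data, they control time averages of the local energy up to exponentially long times. For results in weighted spaces we refer to \cite{LLSS,LS,CL}. Radiation damping originates in \cite{Sigal,SW}. The coupling of a resonance to the frequency $\sqrt3$ was identified in \cite{LLSS} as a cause of slower decay. Kowalczyk-Martel \cite{KM} used it as a Fermi Golden Rule for time-periodic solutions of a model with a localized quadratic term. They show that small breathers, if they exist, are not centered near the origin. Section~\ref{sec:FGR} uses the same mechanism, quantitatively and without periodicity.

\subsection{Overview of the proof}

A solution satisfying \eqref{hyp} may contain small breather-like lumps that we cannot show to disperse. We show that they stop emitting fast waves, up to errors of all orders. An oscillation at the soliton, on the other hand, must emit such waves.

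In Section~\ref{sec:virial} we write the stress-energy tensor as the Hessian of a function $\Psi$. This function is almost convex in time wherever the energy density is low, and a sup-convolution \cite{LaLi} selects such places. The construction plays the role of Graf's function in $N$-body scattering \cite{Graf}. It gives $v_\infty$. It also gives strips, at any distance $\ell$ from the soliton, through which the flux is eventually much smaller than $\ell^{-1/2}$.

In Section~\ref{sec:far} we follow fast waves to these strips. We use Shatah's normal form \cite{Shatah}, and a weight built from the energy density, in the spirit of ghost weights \cite{Alinhac} and interaction Morawetz estimates \cite{PV,IT}. A wave of size $\eta$ can be followed for a time $\ell$ if $\eta^2\ell^{1/2}\ll1$, which is just what the flux bound requires. By induction, the solution varies slowly in $x$ away from the soliton, up to $O(\delta^N)$.

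In Section~\ref{sec:FGR} we prove that such a solution, if $\eps$-close to a soliton on a box, is $\eps^{5/4}$-close to a soliton on a smaller box. Section~\ref{sec:end} iterates this, as in Campanato's method.

\subsection{Notation and preliminaries}

Implicit constants are absolute unless stated otherwise, and so is the letter $C$ in an exponent. We set
\[
|f|_1=|f|+|f_x|+|f_t|,\qquad |f|_0=|f|+|(1+\px)^{-1}f_t|,\qquad \|f(t)\|_{\cE(I)}=\||f|_1\|_{L^2(I)} .
\]
We fix an even cutoff $\chi\ge0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le k}=\chi(-i\px/k)$ and $P_{>k}=1-P_{\le k}$. ``For large $t$'' means beyond a time that may depend on $\phi$ and on all parameters.

\medskip\noindent{\it Parameters.}
In Sections~\ref{sec:far}--\ref{sec:end} we fix $N$ large, then $a>0$ small, then take $\delta$ small, and we put
\[
K=\delta^{-a}.
\]
Constants depending on $N$ and $a$ are absorbed into powers of $K$. A quantity is \emph{negligible} if it is $O_M(\delta^M)$ for every $M$. All lengths will be bounded by fixed powers of $\delta^{-1}$. We use two standard facts without further comment. A multiplier that is smooth at frequency scale $1/K$ has a negligible kernel at distances $\ge K^2$. A cutoff at spatial scale $\ge K^2$ enlarges frequency supports by $o(1/K)$, up to negligible errors.

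\medskip\noindent{\it Linear estimates.}
Let $1/K\le k\le1$, and split $P_{>k}=P^++P^-$ according to the sign of the frequency. The group speed on these frequencies is at least $k/2$. By non-stationary phase, for $s\ge0$,
\begin{equation}\label{kernel}
\text{the kernel of }e^{\pm is\jD}P^\pm\text{ and its derivatives are negligible for }x-x'\ge K^4-ks/4 .
\end{equation}
The mirror statement holds for $e^{\mp is\jD}P^\pm$. We use the Strichartz estimate
\begin{equation}\label{Str}
\|e^{it\jD}f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{H^1},
\end{equation}
which follows from the dispersive bound $2^{3j/2}|t|^{-1/2}$ at frequency $2^j$ and \cite{KT}. We also use the Christ-Kiselev lemma \cite{CK}: an integral operator in time that is bounded from $L^2_t$ to $L^4_t$, between Banach-valued functions, remains so when restricted to $s<t$.

\medskip\noindent{\it The Darboux transformation.}
As in \cite{LL}, let $\cD=\cD_1\cD_2\cD_3$ with $\cD_j=\px+\frac j2\tanh(\frac x2)$. Then $\cD L=(1-\px^2)\cD$, and $\ker\cD$ is spanned by $Y_0,Y_1,Y_2$. Moreover $\cD\cD^*=\prod_{j=1}^3(\frac{j^2}4-\px^2)$. The operator $\cS=(\cD\cD^*)^{-1}\cD$ gains three derivatives, has an exponentially decaying kernel, and satisfies
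\begin{equation}\label{Darboux}
\cS L=(1-\px^2)\cS,\qquad f=\cD^*\cS f+\sum_{j=0}^2\langle f,Y_j\rangle Y_j .
\end{equation}

\section{Virial estimate at large scale}\label{sec:virial}

The conservation laws $\pt e=\px(\phi_t\phi_x)$ and $\pt(\phi_t\phi_x)=\px(e-2W)$ give a Lipschitz function $\Psi$ with
\[
\Psi_x=\int_{-\infty}^xe-\frac E2,\qquad\Psi_t=\int_{-\infty}^x\phi_t\phi_x,\qquad\Psi_{tt}=e-2W .
\]
By \eqref{mod}, we have $e\sim|\phi|_1^2$ for $|x-y|\ge1$, so $\Psi$ is convex in $x$ on each side of the soliton. Also
\begin{equation}\label{slope}
|\Psi_t|\lesssim\delta,\qquad|\Psi_x|\le\tfrac E2,\qquad\Psi_x=\tfrac E2\sgn(x-y)+O\bigl(\delta^2+\exp(-|x-y|)\bigr).
\end{equation}
Using \eqref{KG}, one checks the virial identity
\begin{equation}\label{vir}
(\pt+v\px)^2\Psi=(\phi_x+v\phi_t)^2+(1-v^2)\bigl(\tfrac14\Box(\phi^2)-\tfrac16\phi^3\bigr).
\end{equation}
Fix a smooth $\vartheta\ge0$ supported in $[-1,1]^2$ with $\iint\vartheta^6=1$. Put $\zeta_r=r^{-2}\vartheta(\cdot/r)^6$ and $\Psi_r=\zeta_r*\Psi$.

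\begin{lemma}\label{pressure}
Let $|v|\le\frac12$, $r\ge\delta^{-1}$, $t\ge50r$, and $|x-y(t)|\ge100r$. Set $m=\int_{|x'-x|\le20r}\px^2\Psi_r(t,x')\,dx'$. Then at $(t,x)$,
\[
(\pt+v\px)^2\Psi_r\ge\tfrac12\zeta_r*(\phi_x+v\phi_t)^2-C\bigl(m^3r^{-1}+mr^{-3}\bigr).
\]
\end{lemma}

\begin{proof}
At some time within $r$ of $t$, the energy in $|x'-x|\le19r$ is at most $m$. In the domain of determinacy of this interval we have $|\phi|\lesssim\delta$. The local energy identity bounds by $Cm$ the integral of $|\phi|_1^2$ over any segment in that domain with $|dt/dx|\le\frac12$.

A Lorentz boost turns the right side of \eqref{vir} into $1-v^2$ times the same expression with $v=0$. So it suffices to prove
\begin{equation}\label{pr1}
\Bigl|\iint\zeta\,\Box(\phi^2)\Bigr|+\Bigl|\iint\zeta\phi^3\Bigr|\le\tfrac12X+CZ,\qquad X=\iint\zeta\phi_x^2,\quad Z=rm^3+\frac mr .
\end{equation}
Here $\zeta=\theta^6$, where $\theta\ge0$ is supported in a box of side $O(r)$ and $|\partial^\alpha\theta|\lesssim r^{-|\alpha|}$. The first term is $O(m/r)$. At each time, $\int\zeta\phi^4\lesssim m\|\theta^3\phi\|_\infty^2\lesssim m^{3/2}\|(\theta^3\phi)_x\|_2$. Hence, for any $\gamma>0$,
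\begin{equation}\label{pr2}
\iint\zeta\phi^4\le\gamma X+C_\gamma Z .
\end{equation}

For the cubic term we shift by half a period. Let $\phi^s(t)=\phi(t+s)$. The equation gives
\[
\phi+\phi^\pi=\int_0^\pi\sin s\,(\phi_{xx}+\phi^2)^s\,ds .
\]
With $h=\phi^2-\phi\phi^\pi+(\phi^\pi)^2$ we therefore have
\[
2\iint\zeta\phi^3=\iint(\zeta-\zeta^{-\pi})\phi^3+\int_0^\pi\sin s\iint\bigl(\zeta h\,(\phi^s)^2-(\zeta h)_x\,\phi^s_x\bigr)\,ds .
\]
For $|s|\le\pi$ we have $\zeta^s\lesssim\zeta+r^{-6}$ and $|\zeta^s-\zeta|+|\zeta_x|\lesssim r^{-1}\zeta^{1/2}+r^{-6}$. By Young's inequality and $|\phi|\lesssim\delta$, the right side is $O(\delta X+\iint\zeta\phi^4+m/r)$. Now \eqref{pr2} gives \eqref{pr1}.
\end{proof}

For $\ell\ge\delta^{-3}$ we define
\[
r=(\ell/\delta)^{1/2},\qquad B(z)=\bigl(\tfrac E2+\delta\bigr)\sqrt{\delta\ell^2+z^2},\qquad G(t,x)=\max_z\bigl(\Psi_r(t,x+z)-B(z)\bigr).
\]
Note that $r\le\delta\ell$ and $r\le\ell^{2/3}$, and that $B''(z)\sim\delta/\ell$ for $|z|\sim\ell$.

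\begin{lemma}\label{supconv}
For $t\ge50r$ and $|v|\le\frac12$ the following hold.
\begin{enumerate}
\item $|G-\Psi|\lesssim\delta^{1/2}\ell$.
\item Every maximizer $z$ satisfies $|z|\sim\ell$.
\item The function $t\mapsto G(t,x+vt)+C\delta^2\ell^{-2}t^2$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from $|\Psi_x|\le E/2$ and $|\Psi_r-\Psi|\lesssim r$. At a maximizer, each symmetric second difference of $\Psi_r(t,\cdot)$ at $x+z$ is at most that of $B$ at $z$.

Take the step $10^3r$. The difference for $B$ is $O(r^2\delta^{-1/2}\ell^{-1})=O(\delta^{1/2}r)$. If $|x+z-y|\le200r$, the difference for $\Psi_r$ is $\gtrsim r$ by \eqref{slope}, a contradiction. So $|x+z-y|>200r$, and $|B'(z)|=|\px\Psi_r|=\frac E2+O(\delta^2)$. This proves (2).

Now take the step $40r$. By convexity the difference for $\Psi_r$ is at least $20rm$, with $m$ as in Lemma~\ref{pressure} at $(t,x+z)$. The difference for $B$ is $O(r^2\delta/\ell)=O(1)$. Thus $m\lesssim1/r$, and Lemma~\ref{pressure} gives $(\pt+v\px)^2\Psi_r\ge-Cr^{-4}=-C\delta^2\ell^{-2}$ at this point. So at every $t$ the function $G(t,x+vt)$ is touched from below by a smooth function whose second derivative is at least $-C\delta^2\ell^{-2}$. This proves (3).
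\end{proof}

\begin{proposition}\label{velocity}
The limit $v_\infty=\lim y(t)/t=O(\delta)$ exists. There is $q\in\R$ such that $\widetilde\Psi(t,x)=\Psi(t,x+v_\infty t)-qt$ has the following property. Given $T\ge\delta^{-21/4}$ and $d_*>0$, for large $t$ and $|x+v_\infty t-y(t)|\le d_*$,
\begin{equation}\label{incr}
|\widetilde\Psi(t\pm T,x)-\widetilde\Psi(t,x)|\lesssim\delta T^{2/3},\qquad|y(t+T)-y(t)-v_\infty T|\lesssim T^{2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f(t)=\Psi(t,x+vt)$. Apply Lemma~\ref{supconv} with $\ell=\delta^{1/2}T^{2/3}$. For $t\ge0$ and $0\le s\le1$ we get
\[
f(t+sT)\le(1-s)f(t)+sf(t+T)+C\delta T^{2/3}.
\]
(If $t<50r$, shift the times by $50r$, at the cost $O(r)$.) Summing over dyadic scales gives
\begin{equation}\label{mono}
\frac{f(t\pm T)-f(t)}T\le\frac{f(t\pm T')-f(t)}{T'}+C\delta T^{-1/3}\qquad(T'\ge T),
\end{equation}
provided all times are nonnegative. Taking $t=x=0$, we see that $\Psi(T,vT)/T$ has a limit $\Theta(v)$ for $|v|\le\frac12$. By \eqref{slope},
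\begin{equation}\label{crease}
\Psi(t,x)-\Psi(t,y(t))\ge\tfrac E4|x-y(t)|-C .
\end{equation}
So each limit point of $y(t)/t$ is the unique minimizer of $\Theta$. This gives $v_\infty$, and we set $q=\Theta(v_\infty)$.

Now take $v=v_\infty$ and $T'=t/2$ in \eqref{mono}. Since $x=o(t)$, we get $\widetilde\Psi(t\pm T,x)-\widetilde\Psi(t,x)\le C\delta T^{2/3}+o(1)$. Using this also at the times $t\pm T$ gives the first bound in \eqref{incr}. For the second, apply \eqref{crease} at the times $t$ and $t+T$, each at the position $y-v_\infty t$ of the soliton at the other time. Add the two inequalities and use the first bound.
\end{proof}

\begin{proposition}\label{flux}
There is an absolute constant $C_1$ with the following property. Let $\ell\ge\delta^{-1/2}$ and $d_*>0$. For large $t_0$ and $0\le d\le d_*$, there is $x_*$ with $2\ell\le x_*-y(t_0)-d\le C_1\ell$ such that the strip
\[
\mathfrak S=\{|t-t_0|\le\delta^{-1/8}\ell,\ |x-x_*-v_\infty(t-t_0)|\le\ell^{3/4}\}
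\]
satisfies
\[
\ell^{-3/4}\iint_{\mathfrak S}(\phi_x+v_\infty\phi_t)^2\lesssim\delta^{3/8}\ell^{-1/2}.
\]
\end{proposition}

\begin{proof}
If $\ell\le\delta^{-3}$, averaging over $x_*$ gives the bound $\delta^{15/8}\le\delta^{3/8}\ell^{-1/2}$. So let $\ell>\delta^{-3}$, and put
\[
T=\delta^{-1/8}\ell,\qquad\lambda=\ell^{3/4},\qquad\varsigma=\delta^{9/8}\ell^{1/2}.
\]
Define $\widetilde G$ and $\widetilde\Psi_r$ from $G$ and $\Psi_r$ as we defined $\widetilde\Psi$ from $\Psi$. We work in $|t-t_0|\le4T$. There the soliton moves by $O(\delta T)\ll\ell$.

Use \eqref{incr} with the time step $\delta^{-3/4}\ell^{3/2}$, together with parts (1) and (3) of Lemma~\ref{supconv}. At bounded distance from the soliton this gives $|\pt\widetilde G|\lesssim\delta^{5/4}\ell^{-1/2}$. Hence $\widetilde G(t,x)=\widetilde G(t_0,x)+O(\varsigma)$.

Consider an interval of length $\ell$ at distance $d+C\ell$ to the right of the soliton. By Lemma~\ref{supconv}(2), if $C$ is large, $\widetilde G(t,\cdot)$ is a maximum of convex functions there, and its slopes are $\frac E2+O(\delta^2)$. By pigeonholing, there is $x_1$ such that the slope of $\widetilde G(t_0,\cdot)$ varies by $O(\delta^2\lambda/\ell)$ on $|x-x_1|\le8\lambda$. Let $z_1$ be a maximizer at $(t_0,x_1)$ and let $s_1=B'(z_1)$. Since $\delta^2\lambda^2/\ell\le\varsigma$,
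\[
\widetilde G(t,x)=\widetilde G(t_0,x_1)+s_1(x-x_1)+O(\varsigma)\qquad\text{for }|t-t_0|\le4T,\ |x-x_1|\le8\lambda .
\]

If $z$ is a maximizer at $(t,x)$, then $B'(z)=\px\widetilde\Psi_r(t,x+z)$ is a subgradient of $\widetilde G(t,\cdot)$ at $x$. For $|x-x_1|\le7\lambda$ it therefore equals $s_1+O(\varsigma/\lambda)$. So $|z-z_1|\lesssim\varsigma\ell/(\lambda\delta)=\delta^{1/8}\lambda$. Apply this at $x=x_1\pm6\lambda$ and use convexity. On $|x-x_1-z_1|\le5\lambda$ we obtain
\[
\px\widetilde\Psi_r=s_1+O(\varsigma/\lambda),\qquad\widetilde\Psi_r=s_1x+\text{const}+O(\varsigma),
\]
where the constant does not depend on $t$. For the second formula we used $B(z)=B(z_1)+s_1(z-z_1)+O(\varsigma)$.

On $|x-x_1-z_1|\le3\lambda$, the function $m$ of Lemma~\ref{pressure} thus satisfies $m\lesssim\varsigma/\lambda$ and $\int m\,dx\lesssim r\varsigma/\lambda$. Integrate that lemma over this interval against $\chi((t-t_0)/2T)$, and integrate by parts twice in $t$. With $x_*=x_1+z_1+v_\infty t_0$ we find
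\[
\frac1\lambda\iint_{\mathfrak S}(\phi_x+v_\infty\phi_t)^2\lesssim\frac\varsigma T+\frac T\lambda\Bigl(\frac{\varsigma^3}{\lambda^3}+\frac\varsigma{\lambda r^2}\Bigr)\lesssim\delta^{5/4}\ell^{-1/2}.\qedhere
\]
\end{proof}

\section{Controlling the radiation away from the soliton}\label{sec:far}

We call $\phi$ \emph{slow} on a space-time region if there
\begin{equation}\label{slow}
\phi=\phi^\flat+O(\delta^N)\ \text{ in }H^1_{t,x},\qquad|\pt^i\px^n\phi^\flat|\le C_{i,n,N}K^{-n}\quad\text{for all }i,n\ge0 .
\end{equation}
This property is preserved by Lorentz boosts with velocity at most $1/K$.

\begin{proposition}\label{far}
For large $t_0$, the solution is slow on $\{|t-t_0|\le\delta^{-1/4},\ K^7\le|x-y(t_0)|\le\delta^{-1/4}\}$.
\end{proposition}

By reflection it suffices to work to the right of the soliton.

\subsection{The normal form}
Let $\cB$ be the bilinear multiplier with symbol $-2/(3+4(\xi_1^2+\xi_1\xi_2+\xi_2^2))$. Its kernel is a Bessel potential on $\R^2$. The kernel and its gradient are $O(|z|^{-1}\exp(-c|z|))$. Set
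\[
U=\phi+\cQ,\qquad\cQ=\cB(\phi_x,\phi_x)+\cB(\phi_t,\phi_t)+\tfrac12\cB(\phi,\phi).
\]
A direct computation gives $\cQ_t=2\px\cB(\phi_x,\phi_t)-\cB(\phi,\phi_t)+2\cB(\phi_t,\phi^2)$ and $(\Box+1)U=\cN$, where
\[
\cN=2\cB(\phi_x,(\phi^2)_x)+4\cB(\phi_{xx},\phi^2)-3\cB(\phi,\phi^2)+4\cB(\phi_t,\phi\phi_t)+2\cB(\phi^2,\phi^2).
\]
We regard $\cQ$, $\cQ_t$, $\cN$ as functions of the pair $(\phi,\phi_t)$. We need two structural facts.

First, move one derivative onto the kernel, and write $\phi_t=(1+\px)(1+\px)^{-1}\phi_t$ in the first slot of the fourth term. Then $\cN$ is a sum of averages, against exponentially decaying integrable kernels, of products of translates of three or four factors. One factor is $\phi$, $\phi_x$, or $\phi_t$. Each of the others is $\phi$ or $(1+\px)^{-1}\phi_t$.

Second, use $|z|^{-1}\le|z_1|^{-s}|z_2|^{s-1}$ with $s=\frac12$ and $s=\frac14$. This gives
\begin{equation}\label{bil}
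\|\cB(f,g)\|_{H^1}\lesssim\|f\|_2\|g\|_2,\qquad\|\cB(f,g)\|_\infty\lesssim\|f\|_2\|(1+\px)^{-1}g\|_\infty .
\end{equation}
These bounds also hold between unit intervals, with a factor exponentially small in their distances.

\subsection{The induction}
Define
\[
\omega(x)=\delta^{-1/8}K^{-3}\sech(x/K^3),\qquad\rho=\omega*e,\qquad J=\omega*(\phi_t\phi_x),\qquad\varrho=\rho-|J| .
\]
Then $\pt\rho=\px J$, and $\varrho=\min_\pm\omega*(\frac12(\phi_t\pm\phi_x)^2+W)$. These weights vary on the scale $K^3$. On a window
\[
\Omega_\ell(t_0,d)=\{|t-t_0|\le\ell,\ d\le x-y(t)\le d+\ell\}
\]
we use the norm
\begin{equation}\label{norm}
\|w\|_\Omega=\||w|_1\|_{L^\infty_tL^2_x(\Omega)}+\|\varrho^{1/2}|w|_1\|_{L^2(\Omega)}+\ell^{-1/4}\||w|_0\|_{L^2_tL^\infty_x(\Omega)} .
\end{equation}
Let $b=10^{-3}$, let $C_*$ be a large absolute constant, and put
\[
k_j=C_*^j/K,\qquad d_j=8^jK^6,\qquad\ell_j=\delta^{-1/2-jb},\qquad\eta_j=\delta^{1/8}\ell_j^{-1/4}.
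\]
We take $a$ so small that all the powers $K^C$ in this section are at most $\delta^{-b}$. We prove the following by induction on $j\le4(N+1)/b$.

\medskip
\noindent$(H_j)$\quad For every $d_*$, for large $t_0$ and $d_j\le d\le d_*$, we have $\|P_{>k_j}\phi\|_{\Omega_{\ell_j}(t_0,d)}\le\eta_j$.
\medskip

Since $\eta_0=\delta^{1/4}$, $(H_0)$ follows from \eqref{mod}. Assume $(H_j)$, and let $d\ge d_{j+1}$. Write
\[
k=k_{j+1},\quad\ell=\ell_{j+1},\quad\eta=\eta_{j+1},\quad T=K^2\ell,\quad\phi'=P_{\le k_j}\phi,\quad w'=P_{>k_j}\phi .
\]
The region $\Omega'=\{|t-t_0|\le T,\ d-7d_j\le x-y(t)\le d+5C_1\ell\}$ is covered by $O(K^2\delta^{-2b})$ windows of the previous step. Hence
\begin{equation}\label{prev}
\|w'\|_{\Omega'}\le\eta':=\delta^{-4b}\eta,\qquad\eta'^2T^{1/2}\le\delta^{1/5}.
\end{equation}
Up to negligible errors, in $\Omega'$ we also have
\begin{equation}\label{low}
|\phi'|_1^2+|\phi'|_0^2\le K^C\delta^{1/8}\varrho,\qquad|J|\lesssim k_j\rho+k_j^{-1}\omega*(w'_x)^2 .
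\end{equation}
For the first bound write $\phi_t=(\phi_t\pm\phi_x)\mp\phi_x$ before applying $P_{\le k_j}$. For the second use $\omega*(\phi'_x)^2\lesssim k_j^2\,\omega*\phi^2$ and the Cauchy-Schwarz inequality.

Let $\mathfrak S$ be the strip of Proposition~\ref{flux}, and let $X_*=(x-x_*-v_\infty(t-t_0))/\ell^{3/4}$. Define
\[
A=3-\int_x^\infty\rho+\tanh X_*,\qquad\Phi_1=1+\tanh\frac{x-y-d+5d_j}{K^3},\qquad\chi_0=\chi\Bigl(\frac{x-y-d}{2C_1\ell}\Bigr),
\]
and
\[
\Phi=\chi_0\Phi_1A,\qquad\Sigma=\ell^{-1}+\chi_0\px(\Phi_1A),\qquad\sigma=\ell^{-1}+\chi_0\Phi_1\bigl(\varrho+\tfrac12\px\tanh X_*\bigr).
\]
For $x-y\le d-6d_j$ the factor $\Phi_1$ is negligible, and elsewhere $1\le A\le4$. So $\Phi$ is bounded and $\ell^{-1}\lesssim\sigma\lesssim\Sigma\lesssim1$. The logarithmic $x$-derivatives of $\sigma$ and $\Sigma$ are $O(K^{-3})$. Consequently the multipliers we use are bounded on $L^2$ with these weights or their inverses.

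We have
\[
\Phi_t=\chi_0\bigl[-\dot y\,A\,\px\Phi_1+\Phi_1(J-v_\infty\px\tanh X_*)\bigr]+O(\ell^{-1}).
\]
From $|\dot y|+|v_\infty|\lesssim\delta$, \eqref{prev}, and \eqref{low} we get
\begin{equation}\label{weights}
\begin{gathered}
\Phi_x=\Sigma+O(\ell^{-1}),\qquad|\Phi_{xt}|+|\Phi_{xxx}|\lesssim K^{-3}\Sigma,\qquad|\Phi_t|\le\Sigma-\sigma+O(\ell^{-1}),\\
|\Phi_t|\lesssim k_j\Sigma+\beta+\ell^{-1},\qquad\|\beta(t)\|_{L^1}\lesssim K\delta^{-1/8}\eta'^2\le T^{-1/2}.
\end{gathered}
\end{equation}
Here $\beta=k_j^{-1}\chi_0\Phi_1\,\omega*(w'_x)^2$.

Let $\|\cdot\|_X$ be the norm \eqref{norm} on $[t_0-T,t_0+T]\times\R$, with $\sigma$ in place of $\varrho$. Let
\[
\|F\|_Y=\inf_{F=F_1+F_2}\bigl(\|F_1\|_{L^1_tL^2_x}+\|\sigma^{-1/2}F_2\|_{L^2_{t,x}}\bigr).
\]

\begin{lemma}\label{linear}
Suppose that $w$ has frequencies $|\xi|\ge k$ and $(\Box+1)w=P_{>k}F$. Then
\[
\|w\|_X\le K^C\bigl(\|w(t_0)\|_{\cE(\R)}+\|F\|_Y\bigr).
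\]
Moreover $\|\int e^{\pm is\jD}P_{>k}F(s)\,ds\|_2\le K^C\|F\|_Y$, where the integral is over any subinterval.
\end{lemma}

\begin{proof}
If $(\Box+1)h=H$, then
\begin{align}
-\frac d{dt}\int\Phi h_th_x&=\int\tfrac12\Phi_x(h_t^2+h_x^2-h^2)-\Phi_th_th_x-\Phi h_xH,\label{id1}\\
\frac d{dt}\int\Phi_xhh_t&=\int\Phi_x(h_t^2-h_x^2-h^2)+\tfrac12\Phi_{xxx}h^2+\Phi_{xt}hh_t+\Phi_xhH .\label{id2}
\end{align}
Put
\[
M=\||w|_1\|^2_{L^\infty L^2}+T^{-1/2}\||w|_0\|^2_{L^2L^\infty}+\|F\|_Y\|w\|_X .
\]
After integration in time, the boundary terms, the source terms, and the terms with weight $O(\ell^{-1})$ contribute at most $K^CM$.

First take $h=(1+\px)^{-1}w$, and subtract $(\frac12-ck^2)$ times \eqref{id2} from \eqref{id1}. The main term is
\[
\int\Sigma\bigl((1-ck^2)h_x^2+ck^2h_t^2-ck^2h^2\bigr).
\]
The frequency support and the slow variation of $\Sigma$ give $k^2\int\Sigma h^2\lesssim\int\Sigma h_x^2$. So for a small absolute $c$ the main term controls $\int\Sigma(h_x^2+k^2h_t^2+k^2h^2)$. It absorbs the terms with weight $K^{-3}\Sigma$. If $C_*$ is large, it also absorbs $k_j\Sigma|h_th_x|$. Finally
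\[
\iint\beta|h_th_x|\lesssim T^{-1/2}\||w|_0\|^2_{L^2L^\infty}\le M .
\]
Since $w=h+h_x$, we conclude that $\iint\Sigma w^2\le K^CM$.

Next use \eqref{id1} with $h=w$. By the third bound in \eqref{weights}, the quadratic terms are at least $\frac12\sigma(w_t^2+w_x^2)-\frac12\Sigma w^2-C\ell^{-1}|w|_1^2$. Therefore
\begin{equation}\label{smooth}
\iint\sigma|w|_1^2\le K^CM .
\end{equation}

For $F=0$, energy conservation, \eqref{Str}, and \eqref{smooth} prove the lemma. In particular $\|\sigma^{1/2}e^{\pm it\jD}P_{>k}g\|_{L^2_{t,x}}\le K^C\|g\|_2$. The second assertion follows by duality. Together with \eqref{Str} and the Christ-Kiselev lemma, it bounds the first and third parts of $\|w\|_X$ for general $F$. Then \eqref{smooth} bounds the second part.
\end{proof}

\begin{proof}[Proof of $(H_{j+1})$]
Let $\chi_1$ be a smooth function of $x-y(t)$ that rises from $0$ to $1$ on $[d-3d_j,d-2d_j]$. Let $\chi_2$ be a smooth function of $X_*$ that falls from $1$ to $0$ on $[-1,1]$. Then $V=\chi_1\chi_2U$ solves
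\[
(\Box+1)V=\chi_1\chi_2\cN+[\Box,\chi_2]U+[\Box,\chi_1]U .
\]
Let $F$ be the sum of the first two terms, with $\cN(\phi')$ and $\cQ(\phi')$ subtracted from $\cN$ and $\cQ$. The subtracted terms have frequencies at most $8k_j$ before the cutoffs are applied, so they are negligible after applying $P_{>k}$. We claim that
\begin{equation}\label{source}
\|F\|_Y\le K^C\delta^{1/16}\eta' .
\end{equation}

We have $\sigma\ge\varrho$ within distance $d_j$ of the support of $\chi_1\chi_2$. Each term of $\cN(\phi)-\cN(\phi')$ contains a factor $w'$. In a quartic term we bound one other undifferentiated factor by $C\delta$. Three cases remain, in which we use \eqref{prev} and \eqref{low}.
\begin{itemize}
\item A term with one factor $w'$ is $\sigma^{1/2}$ times a function of $L^2_{t,x}$ norm at most $K^C\delta^{1/8}\eta'$.
\item In a term with two factors $w'$, place an undifferentiated one in $L^2_tL^\infty_x$ and the other in the weighted $L^2$ norm. The $L^1_tL^2_x$ norm is at most $K^C\delta^{1/16}T^{1/4}\eta'^2$.
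\item A term with three factors $w'$ has $L^1_tL^2_x$ norm $\lesssim T^{1/2}\eta'^3$.
\end{itemize}
All three are consistent with \eqref{source}.

On $\mathfrak S$ we have $\sigma\gtrsim\ell^{-3/4}$, and
\[
[\Box,\chi_2]U=-2\ell^{-3/4}\chi_2'\,(U_x+v_\infty U_t)-(1-v_\infty^2)\ell^{-3/2}\chi_2''\,U,
\]
where primes on $\chi_2$ denote derivatives in $X_*$. The last term has $Y$ norm $\lesssim\ell^{-9/8}\delta T^{1/2}\le\delta^{1/2}\eta$. In the first term, the part coming from $\phi$ has $Y$ norm $\lesssim\delta^{3/16}\ell^{-1/4}=\delta^{1/16}\eta$, by Proposition~\ref{flux}. By \eqref{bil} and \eqref{low}, the part coming from $\cQ(\phi)-\cQ(\phi')$ has $Y$ norm at most
\[
K^C\ell^{-3/8}\bigl(\delta^{1/16}\eta'+T^{1/2}\eta'^2\bigr)\le K^C\delta^{1/16}\eta' .
\]
This proves \eqref{source}.

It remains to remove $[\Box,\chi_1]U$, for which we have no good bound. We use the direction of propagation. Put $Z=V-i\jD^{-1}V_t$, so that
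\[
Z_t-i\jD Z=-i\jD^{-1}(\Box+1)V .
\]
Write Duhamel's formula for $P^-Z$ from the time $t_0+T$, and for $P^+Z$ from the time $t_0-T$. In both formulas the propagator moves waves to the left, as in \eqref{kernel}.

The data terms are negligible on $\Omega=\Omega_\ell(t_0,d)$, because $kT\ge K\ell$ while $V$ is supported within $O(\ell)$ of the window. The contribution of $[\Box,\chi_1]U$ is negligible there as well. Indeed, it is supported at distance at least $2d_j$ to the left of the window, and $|\dot y|\ll k$.

Let $w$ be the real part of the sum of the two Duhamel integrals of $F$. It solves $(\Box+1)w=P_{>k}F$, and it agrees with $P_{>k}U$ on $\Omega$ up to negligible errors. The second assertion of Lemma~\ref{linear} bounds its data at $t_0$. The first then gives $\|w\|_X\le K^C\delta^{1/16}\eta'$.

Finally, $P_{>k}\phi=P_{>k}U-P_{>k}(\cQ(\phi)-\cQ(\phi'))$. By \eqref{bil}, the last term has norm $O(\delta\eta')$ on $\Omega$. Altogether $\|P_{>k}\phi\|_\Omega\le K^C\delta^{1/16-4b}\eta\le\eta$.
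\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
The last step of the induction gives $k\le C_N/K$ such that, for large $t$,
\[
\|P_{>k}\phi(t)\|_{\cE(\frac14K^7\le|x-y(t)|\le\delta^{-1/2})}\le\delta^{N+1}.
\]
We now bound the time frequencies, after inserting a cutoff in time at the scale $\delta^{-1/3}$ around $t_0$. Let $\Pi_n$ have the symbol $\chi(\xi/k)\chi(\tau/5^{n+1})$. By \eqref{KG}, $(P_{\le k}-\Pi_n)\phi$ is obtained from $\phi^2$ by applying the symbol
\[
\frac{\chi(\xi/k)\bigl(1-\chi(\tau/5^{n+1})\bigr)}{1+\xi^2-\tau^2}.
\]
This symbol, and its products with $\tau$ and $\xi$, have integrable and rapidly decaying kernels. It annihilates $(\Pi_{n-1}\phi)^2$. Since $|\phi|\lesssim\delta$ away from the soliton, we get
\[
\|(1-\Pi_n)\phi\|_{L^\infty_t\cE}\le C_n\bigl(\delta^{N+1}+\delta\|(1-\Pi_{n-1})\phi\|_{L^\infty_t\cE}\bigr)
\]
on regions that shrink by $K^2$ at each step. Take $\phi^\flat=\Pi_{N+1}\phi$.
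\end{proof}

\section{Controlling the internal mode and the resonance}\label{sec:FGR}

Let $\psi(x,\xi)=\cD^*e^{ix\xi}$. It satisfies $L\psi=(1+\xi^2)\psi$, and $\psi(\cdot,0)$ is a multiple of the resonance. For the internal mode, \cite[Lemma 3.1]{LL} states that
\begin{equation}\label{FGRint}
\operatorname{Im}\int Y_2^2\,\psi(x,\sqrt2)\,dx=\frac{243\pi}{16}\csch(\sqrt2\pi)\ne0 .
\end{equation}
The next lemma is the counterpart for the resonance. It is proved in Appendix~\ref{app}.

\begin{lemma}[Fermi Golden Rule at the threshold]\label{FGR}
There is a polynomial $\mathsf R$ with $\mathsf R(0,0,3)=-18432$ such that, as an oscillatory integral, for $\xi_1+\xi_2+\xi_3\ne0$,
\[
\int\psi(x,\xi_1)\psi(x,\xi_2)\psi(x,\xi_3)\,dx=\frac{i\pi}{256}\,\mathsf R(\xi_1^2,\xi_2^2,\xi_3^2)\csch\bigl(\pi(\xi_1+\xi_2+\xi_3)\bigr).
\]
\end{lemma}

Let $\cC_R=[-R,R]^2$.

\begin{proposition}\label{improve}
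There is an absolute constant $C_0\ge1$ with the following property. Suppose that $R\ge K^{100}$ and $\delta^{N/3}\le\eps\le R^{-4C_0}$. Let $\phi$ solve \eqref{KG} in $\cC_R$, with $|\phi|\le2$ and $\|\phi-Q\|_{H^1(\cC_R)}\le\eps$. Assume that $\phi$ is slow on $\cC_R\cap\{|x|\ge K^8\}$. Then there is a soliton $S=Q_v(x-vt-x_0)$ with
\[
|v|+|x_0|\le\eps^{3/4},\qquad\|\phi-S\|_{H^1(\cC_{R^{1/10}})}\le\eps^{5/4}.
\]
\end{proposition}

\begin{proof}
We write $X\prec Y$ for $|X|\le R^CY$. Note that $\delta^N\le\eps^3$. The difference $u=\phi-Q$ solves $u_{tt}+Lu=u^2$. The energy estimate for a cutoff of $u$ gives
\begin{equation}\label{en}
\sup_{|t|\le R/2}\|u(t)\|_{\cE(|x|\le R/2)}\lesssim R^{1/2}\eps .
\end{equation}

\emph{Step 1: the linear approximation.}
Let $\tilde u=\chi(4x/R)u$. Each $c_j=\langle\tilde u,Y_j\rangle$ solves its linear ODE up to an error $\prec\eps^2$. Moreover $c_0\prec\eps$ on all of $|t|\le R/2$. So on $|t|\le R/4$, up to errors $\prec\eps^2$ in $C^1$,
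\[
c_0=0,\qquad c_1=\alpha_0+\alpha_1t,\qquad c_2=\Re(ze^{i\mu t}),\qquad\text{with }\alpha_0,\alpha_1,z\prec\eps .
\]
Choose $t_1\in[0,1]$ and $t_2\in[R^{1/2},R^{1/2}+1]$ at which the error in \eqref{slow} is $O(\delta^N)$ in the energy norm. Let $V^0$ be the free Klein-Gordon wave with the data of $\cS\tilde u$ at time $t_1$. By \eqref{Darboux} and finite speed of propagation, $\cS\tilde u-V^0\prec\eps^2$ in $H^4\times H^3$ on $\cC_{R/20}$.

Put $k=K^{-1/2}$. For $|x|\ge K^8$ the operator $\cS$ has constant coefficients, up to negligible errors. So slowness gives $P_{>k}\cS\tilde u=O(\delta^N)$ in $H^4\times H^3$ on $|x|\ge K^9$, at the times $t_1$ and $t_2$. Thus $P_{>k}V^0(t_1)$ is concentrated in $|x|\le2K^9$, up to $O(\delta^N)$. By \eqref{kernel} and finite speed of propagation, $P_{>k}V^0(t_2)$ is concentrated in $K^{10}\le|x|\le2R^{1/2}$. There it is $\prec\eps^2$. By conservation of the $H^4\times H^3$ norm, $P_{>k}V^0\prec\eps^2$ at all times.

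Write
\[
V=P_{\le k}V^0=\Re\int e^{i(t\langle\xi\rangle+x\xi)}f(\xi)\,d\xi,\qquad\operatorname{supp}f\subset[-2k,2k],\qquad\|f\|_{L^1}\prec\eps .
\]
By \eqref{Darboux}, in the energy norm on $\cC_{R/20}$,
\begin{equation}\label{lin}
u-u_1\prec\eps^2,\qquad u_1=\cD^*V+\Re(ze^{i\mu t})Y_2+(\alpha_0+\alpha_1t)Y_1 .
\end{equation}

\emph{Step 2: no outgoing second harmonic.}
Let $\tau_0\in\{2\mu,2\}$. Let $\theta\in C_c^\infty$ be supported within $10^{-2}$ of $\tau_0$ and equal to $1$ near $\tau_0$. For $|s|\le R/100$ put
\[
g(t,x)=\int\theta(\tau)e^{-i\tau(t-s)}\psi\bigl(x,\pm\sqrt{\tau^2-1}\bigr)\,d\tau,\qquad\chi_3=\chi(x/R^{1/2}).
\]
Then $g_{tt}+Lg=0$. The function $\chi_3g$ is negligible and rapidly decaying for $|t-s|\ge R/100$. Test the equation for $u$ against $\chi_3g$, with a cutoff in time. Up to negligible errors,
\[
\iint\chi_3g\,u^2=\iint u\,[L,\chi_3]g .
\]
The last integrand is supported where $|x|\sim R^{1/2}$. There $u$ is slow, while $g$ oscillates in $x$ with frequency at least $1$. Repeated integration by parts shows that the integral is $\prec\delta^N$. Hence
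\begin{equation}\label{noout}
\iint_{\R^2}\chi_3g\,u_1^2\prec\eps^3 .
\end{equation}
The time frequencies of $u_1^2$ lie within $O(k^2)$ of sums of two of the numbers $0,\pm\mu,\pm1$. For $\tau_0=2\mu$ only the term $z^2e^{2i\mu t}Y_2^2$ contributes to \eqref{noout}. By \eqref{FGRint},
\begin{equation}\label{zsmall}
z\prec\eps^{3/2}.
\end{equation}

\emph{Step 3: the resonance.}
For $\tau_0=2$, \eqref{noout} becomes
\begin{equation}\label{res}
\iint e^{is(\langle\xi_1\rangle+\langle\xi_2\rangle)}\Gamma_\pm(\xi_1,\xi_2)f(\xi_1)f(\xi_2)\,d\xi_1d\xi_2\prec\eps^3 .
\end{equation}
Here $\Gamma_\pm$ is the integral of Lemma~\ref{FGR} with $\xi_3=\pm((\langle\xi_1\rangle+\langle\xi_2\rangle)^2-1)^{1/2}$. Removing $\chi_3$ costs a negligible error, since the Fourier transform of a polynomial in $\tanh$ is smooth away from $0$. Write
\[
\Gamma_\pm=\sum_{m,n\in\{0,1\}}\xi_1^m\xi_2^n\,\Gamma_\pm^{mn}(\xi_1^2,\xi_2^2),\qquad a_n(s)=\int\xi^ne^{is\langle\xi\rangle}f(\xi)\,d\xi .
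\]
Let $h(\xi)=\csch(\pi\xi)$. By Lemma~\ref{FGR}, $\Gamma^{mn}_\pm(0,0)$ is a fixed nonzero multiple of $h^{(m+n)}(\pm\sqrt3)$. If we freeze the $\Gamma^{mn}_\pm$ at the origin, the left sides of \eqref{res} become multiples of
\[
\pm\bigl(h(\sqrt3)a_0^2+h''(\sqrt3)a_1^2\bigr)+2h'(\sqrt3)a_0a_1 .
\]
The three coefficients are nonzero. So the two forms have no common zero in $\mathbb C^2\setminus\{0\}$, and together they control $\mathsf a^2$, where $\mathsf a=|a_0|+|a_1|$.

The error made by freezing is a bilinear multiplier in time, acting on $a_m$ and $a_n$. Its symbol is analytic in $\tau_j=\langle\xi_j\rangle$ and vanishes at $\tau_1=\tau_2=1$. We may cut it off to $|\tau_j-1|\lesssim1/K$. Its kernel then has mass $O(1/K)$ and decays rapidly at the scale $K$. Thus, for every $M$ and $|s|\le R/100$,
\[
\mathsf a(s)^2\le\frac{C_M}K\sup_{s'}\Bigl(\mathsf a(s')\bigl\langle\tfrac{s-s'}K\bigr\rangle^{-M}\Bigr)^2+R^C\eps^3 .
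\]
Let $\mathsf m=\sup_s\mathsf a(s)\langle s/R^{1/2}\rangle^{-M}$. We have $\mathsf a\prec\eps$ everywhere. So if $M$ is large in terms of $N$ and $a$, the range $|s|\ge R/100$ contributes at most $\eps^{3/2}$ to $\mathsf m$. Hence $\mathsf m^2\le C_MK^{-1}\mathsf m^2+R^C\eps^3$, and
\begin{equation}\label{asmall}
\mathsf a(s)\prec\eps^{3/2}\langle s/R^{1/2}\rangle^M\qquad\text{for all }s\in\R .
\end{equation}

\emph{Step 4: from the line $x=0$ to a box.}
We have $e^{ix\xi}=\cos(x\xi)+i\xi\,\sin(x\xi)/\xi$ with $\xi^2=\tau^2-1$. So $V(\cdot,x)$ is obtained from $a_0$ and $a_1$ by the time multipliers
\[
\cos\bigl(x\sqrt{\tau^2-1}\bigr),\qquad\frac{\sin(x\sqrt{\tau^2-1})}{\sqrt{\tau^2-1}},
\]
which are entire in $\tau$. The functions $a_n$ have frequencies in $[1,\frac32]$, so we may cut the multipliers off smoothly to $1-R^{-1/5}\le\tau\le2$. For $|x|\le R^{1/10}$ their $j$-th derivatives in $\tau$ are then $O_j(R^{(j+1)/5})$. Their kernels therefore decay rapidly at the scale $R^{1/5}$. The same holds after taking $x$-derivatives, at the cost of a factor $R^C$. By \eqref{asmall}, $V\prec\eps^{3/2}$ in $C^4(\cC_{R^{1/10}})$.

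Together with \eqref{lin} and \eqref{zsmall}, this gives $\phi-Q-(\alpha_0+\alpha_1t)Y_1\prec\eps^{3/2}$ in $H^1(\cC_{R^{1/10}})$. Since $Y_1\propto Q'$, the function $Q+(\alpha_0+\alpha_1t)Y_1$ is a soliton with parameters $\prec\eps$, up to an error $\prec\eps^2$. Taking $C_0$ large finishes the proof.
\end{proof}

\section{Conclusion of the proofs of Theorems~\ref{main} and~\ref{exact}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
The velocity exists by Proposition~\ref{velocity}. If $\delta$ is not small in terms of $N$ and $I$, then \eqref{concl} follows from \eqref{mod}. Otherwise set
\[
\eps_0=\delta^{1/2},\qquad R_0=\delta^{-1/(8C_0)},\qquad\eps_{n+1}=\eps_n^{5/4},\qquad R_{n+1}=R_n^{1/20}.
\]
Let $n_*$ be the first index with $\eps_{n_*}<\delta^{N/3}$. It depends only on $N$. Choose $a$ so small that $K^{100}\le R_{n_*}$.

Let $t_0$ be large, and move the origin to $(t_0,y(t_0))$. By \eqref{mod}, $\|\phi-Q\|_{H^1(\cC_{R_0})}\le\eps_0$. Apply Proposition~\ref{improve} $n_*$ times, passing after each step to the rest frame of the new soliton. The total boost and translation are $O(\delta^{3/8})$. They move points of $\cC_{R_0}$ by $o(1)$, so the slowness provided by Proposition~\ref{far} persists.

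Return to the original frame and use the energy estimate as in \eqref{en}. We obtain a soliton $S_{t_0}$, with velocity $v(t_0)$, such that
\[
\sup_{|t-t_0|\le2}\|(\phi-S_{t_0})(t)\|_{\cE(|x-y(t_0)|\le K)}\le\eps:=\delta^{N/4}.
\]
By the orthogonality condition in \eqref{mod}, the center of $S_{t_0}(t)$ is $y(t)+O(\eps)$. Comparing $S_{t_0}$ with $S_{t_0+1}$ gives
\[
v(t_0+1)=v(t_0)+O(\eps),\qquad y(t_0+1)-y(t_0)=v(t_0)+O(\eps).
\]
So $y(t_0+T)-y(t_0)=v(t_0)T+O(\eps T^2)$ for integers $T\ge1$. Take $T\sim\eps^{-3/4}$. By \eqref{incr},
\[
|v(t_0)-v_\infty|\lesssim\eps T+T^{-1/3}\lesssim\eps^{1/4}.
\]
This proves \eqref{concl} with the exponent $N/16$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Differentiating the orthogonality condition shows that (1) implies (2). Assume (2), so that $v_\infty=0$, and let $t_n\to\infty$. Along a subsequence, $\phi_n=\phi(t_n+\cdot,y(t_n)+\cdot)$ converges weakly and locally uniformly to a solution $\phi_\infty$. It satisfies $\|\bm\phi_\infty(t)-\bm Q_0\|_{H^1\times L^2}\lesssim\delta$ for all $t\in\R$. Its odd part solves a linear wave equation with a bounded potential and vanishes for $|x|<c$. By uniqueness for the Cauchy problem in $x$, $\phi_\infty$ is even.

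The convergence is strong in the local energy norm. Indeed, let $w_n^\pm=(\pt\pm\px)(\phi_n-\phi_\infty)$. By \eqref{KG}, $w_n^\pm(t,x)=w_n^\pm(0,x\pm t)+o(1)$ locally uniformly. So $w_n^+w_n^-\to0$ weakly. Apply Proposition~\ref{flux} to $\phi_n$, and by weak lower semicontinuity to $\phi_\infty$. All null rays from $\{0\}\times(-\ell,\ell)$ cross the strip. We get $\limsup_n\|w_n^\pm(0)\|^2_{L^2(-\ell,\ell)}\lesssim\ell^{-1/2}$, and $\ell$ is arbitrary.

Let $p(t)=\int_0^\infty\pt\phi_\infty\,\px\phi_\infty\,dx$. By local conservation of momentum and strong convergence, along a subsequence $\Psi_t(t_n+t,y(t_n))-q\to p_0-p(t)$ for a constant $p_0$. By \eqref{incr}, $\int_0^{\pm T}(p-p_0)\,dt=O(T^{2/3})$. So there are times $s_m^\pm\to\pm\infty$ with $p(s_m^\pm)\to p_0$.

We now apply the estimates of \cite[Sections 2--7]{LL} to the even solution $\phi_\infty$. They bound the time integral of a positive definite local quantity, over any interval, by the increments over that interval of six functionals $\mathcal I,\mathcal H,\mathcal J,\mathcal Z,\mathcal B,\mathcal K$. The last five are controlled by exponentially weighted energy norms of $\phi_\infty-Q$. By \cite[Theorem 1.1]{LL} they tend to $0$ as $t\to\pm\infty$. The first is
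\[
\mathcal I=\int\bigl(\Phi_A\px u_1+\tfrac12\Phi_A'u_1\bigr)u_2 .
\]
Here $(u_1,u_2)$ is the continuous spectral part of $\bm\phi_\infty-\bm Q_0$, and $\Phi_A$ is odd and converges exponentially at infinity. Hence $\mathcal I=2\Phi_A(\infty)p(t)+o(1)$ as $t\to\pm\infty$. So all six increments over $[s_m^-,s_m^+]$ tend to $0$, and $\phi_\infty=Q$. This proves (1).
\end{proof}

\appendix
\section{Proof of Lemma~\ref{FGR}}\label{app}

Put $s=x/2$ and $p=2i\xi$. Applying the three factors of $\cD^*$ gives $8\psi=\mathsf P(\tanh s,p)e^{ps}$, where
\[
\mathsf P(X,p)=15X^3-15pX^2+(6p^2-9)X+4p-p^3 .
\]
For $p=i\kappa\ne0$ we have $\int e^{ps}ds=0$ and $\int\tanh s\,e^{ps}ds=i\pi\csch(\pi\kappa/2)$. Integration by parts gives
\[
\int\tanh^ns\,e^{ps}\,ds=i\pi\csch(\pi\kappa/2)\,j_n(p),\qquad j_0=0,\quad j_1=1,\quad j_{n+1}=j_{n-1}+\frac pnj_n .
\]
The residues of $\coth^n\sigma\,e^{p\sigma}$ at $\sigma=0$ satisfy the same recursion, so they equal $j_n(p)$. Hence the formula of the lemma holds with
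\[
\mathsf R=\operatorname*{Res}_{\sigma=0}f_{p_1}f_{p_2}f_{p_3},\qquad f_p(\sigma)=\mathsf P(\coth\sigma,p)e^{p\sigma},\qquad p_j=2i\xi_j .
\]

The function $f_p$ solves $f''=(p^2+12\csch^2\sigma)f$, whose indicial roots are $-3$ and $4$. So its even part in $\sigma$ is $O(\sigma^4)$. Terms with one or three even factors are even, and terms with two are regular. Thus only the odd parts contribute to the residue. These equal $\frac12(f_p+f_{-p})$, so $\mathsf R$ is a polynomial in $p_1^2,p_2^2,p_3^2$.

Finally, let $p_1=p_2=0$ and $p_3=p$ with $p^2=-12$. Then
\begin{align*}
\mathsf P(X,0)^2\mathsf P(X,p)&=3375X^9-22275X^7+23085X^5-6561X^3\\
&\quad+p\,(-3375X^8+7650X^6-5535X^4+1296X^2),\\
(j_2,\dots,j_9)&=\bigl(p,\,-5,\,-\tfrac23p,\,-3,\,-\tfrac{19}{15}p,\,-\tfrac7{15},\,-\tfrac43p,\,\tfrac{23}{15}\bigr).
\end{align*}
Replacing $X^n$ by $j_n$ gives $\mathsf R(0,0,3)=-20880+2448=-18432$. \qed

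\end{document}
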